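\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dd}{\mathfrak d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{The optimal rate in the Vanishing Mass Theorem}
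\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gennaioli and Rindler recently proved Bouchitt\'e's Vanishing Mass Conjecture: if fields obeying a first-order linear PDE concentrate on sets of vanishing volume, then their limiting distribution of directions is a superposition of probability measures with barycenters in the wave cone. We determine how fast this structure appears. For every first-order constant-coefficient operator, a field concentrated on a set of volume $\delta$ can be cut along convex polytopes so that the mean values of the pieces satisfy the wave cone condition up to an average error $C/\log(1/\delta)$. The constant depends only on the space dimension $d$. For constant-rank operators the conclusion of the conjecture therefore holds with an error of this order in total variation. Uniformly over operators, the order $1/\log(1/\delta)$ is exactly optimal in every dimension $d\ge6$. For the divergence of symmetric square matrices there is no power rate in high dimensions, and the exponent $1$ of the logarithm is the best one valid in all dimensions.
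\end{abstract}

\section{Introduction}

Bouchitt\'e's Vanishing Mass Conjecture~\cite{B03}, which comes from the optimal design of light structures, describes the directions that a PDE-constrained field can take when its mass sits on a very small set. Let $d\ge2$, let $V,W$ be finite-dimensional Euclidean spaces, and let
\[
 \A=\sum_{k=1}^dA_k\partial_k,\qquad
 \mathbb A(\xi)=\sum_{k=1}^d\xi_kA_k,\qquad
 \Lambda_\A=\bigcup_{|\xi|=1}\ker\mathbb A(\xi),\qquad A_k\in{\rm Lin}(V,W),
\]
be a first-order operator, its symbol and its wave cone. After multiplying $\A$ by a constant we always assume that $\sum_k|A_kv|^2\le|v|^2$. The distribution of directions of a finite $V$-valued measure (or integrable function) $u$ is the measure
\[
 \Theta_u:=\Big(\frac{\de u}{\de|u|}\Big)_\sharp|u|
\]
on the unit sphere $\mathbb S_V$. We write $\mathcal C_\A$ for the weak* closed convex hull of the probability measures $\nu$ on $\mathbb S_V$ whose barycenter $[\nu]$ lies in $\Lambda_\A$. Its elements are exactly the superpositions of such measures. With $Q:=(0,1)^d$, the resolution of the conjecture reads as follows.

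\begin{theorem}[Gennaioli--Rindler~\cite{GR26}]\label{thm:GR}
Let $u_j\in{\rm C}^\infty(Q;V)$ satisfy $\A u_j=0$, $\|u_j\|_{{\rm L}^1}=1$ and $u_j\to0$ in measure, and assume that $u_j$ converges weakly* in $\overline Q$ to a measure $u$ with $|u|(\partial Q)=0$. Then every weak* limit point of $(\Theta_{u_j})_j$ belongs to $\mathcal C_\A$.
\end{theorem}

The set $\mathcal C_\A$ cannot in general be made smaller, see~\cite{GR26,ANV26}. The theorem does not say, however, how close $\Theta_u$ is to $\mathcal C_\A$ for a single field living on a set of volume $\delta>0$. Its proof does contain a rate. For constant-rank operators, tracking the constants in the heat flow estimate~\cite[Proposition~3.5]{GR26} gives an error of order $\eps+\eps^{-2}/\log(1/\delta)$ for every $\eps>0$, that is, $(\log(1/\delta))^{-1/3}$. Non-concentration estimates of this kind have led to anisotropic Michael--Simon inequalities~\cite{FT26,DGPR26}. Other quantitative forms of the De~Philippis--Rindler theorem~\cite{DPR16} concern fields with values close to one ray or to an elliptic subspace~\cite{BW25,ARA26}. For divergence-free \emph{positive semidefinite} matrix fields, Serre's inequality~\cite{S18} gives bounds by a power of $\delta$, and one might hope for a power rate in general. We show that the correct general rate is $1/\log(1/\delta)$.

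The failure of the wave cone condition is measured by
\[
 e_\A(v):=\min_{|\xi|=1}|\mathbb A(\xi)v|,
\]
which vanishes exactly on $\Lambda_\A$. We denote the total variation norm by $\|\cdot\|$ and the Lebesgue measure of a set $E$ by $|E|$.

\begin{theorem}\label{thm:main}
Let $\A$ be any first-order operator as above. Let $u$ be a $V$-valued measure on $\R^d$ with $\|u\|=1$ such that $\A u$ is a finite measure. Let $E\subseteq\R^d$ be a Borel set of finite measure and $\delta\in(0,1/2]$ be such that
\[
 |E|^{1/d}\,\|\A u\|\le\delta .
\]
Then there is a locally finite family $\mathcal P$ of disjoint bounded open convex polytopes, covering $|u|$-almost all of $\R^d$, such that
\begin{equation}\label{eq:main}
 \sum_{P\in\mathcal P}e_\A(u(P))\le C_d\,\varkappa,\qquad
 \varkappa:=\frac1{\log(1/\delta)}+|u|(\R^d\setminus E).
\end{equation}
The constant $C_d$ depends only on $d$.
\end{theorem}

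So the decomposition predicted by Bouchitt\'e is already present before the limit, and it comes from a partition of space: its constituents are the distributions of directions of $u$ on the polytopes $P$. To state upper and lower bounds for the same quantity we use periodic fields.

\begin{definition}\label{def:omega}
The \emph{vanishing mass modulus} $\omega_\A(\delta)$ is the supremum of $\dist_{\rm TV}(\Theta_{u|_Q},\mathcal C_\A)$ over all smooth $\Z^d$-periodic $u$ with $\A u=0$ and $\|u\|_{{\rm L}^1(Q)}=1$ for which some Borel set $E\subseteq Q$ satisfies
\[
 |E|\le\delta\qquad\text{and}\qquad\int_{Q\setminus E}|u|\de x\le\delta .
\]
(It is zero if there is no such $u$.) For the row-wise divergence on $\R^{m\times d}$ we write $\omega_{m,d}$.
\end{definition}

\begin{theorem}\label{thm:rate}
If $\mathbb A(\xi)$ has constant rank for $\xi\ne0$, then in the situation of Theorem~\ref{thm:main} we have $\dist_{\rm TV}(\Theta_u,\mathcal C_\A)\le C_\A\varkappa$. Moreover,
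\[
 \omega_\A(\delta)\le\frac{C_\A}{\log(1/\delta)},\qquad 0<\delta\le\frac12 .
\]
For the divergence on $\R^{m\times d}$ the constant depends only on $d$. Without the constant rank assumption, both bounds hold with their right-hand sides raised to a power $\theta_\A\in(0,1]$.
\end{theorem}

This contains Theorem~\ref{thm:GR} (see Remark~\ref{rem:GR}), which is not used in the proof. Our last result shows that the rate cannot be improved.

\begin{theorem}\label{thm:sharp}
For all sufficiently small $\delta>0$ (depending on $d$) the following hold, with $c_d>0$.
\begin{enumerate}
\item[(a)] If $d\ge6$, then
\[
 \frac{c_d}{\log(1/\delta)}\le\sup_{m}\omega_{m,d}(\delta)\le\frac{C_d}{\log(1/\delta)} .
\]
In particular, $1/\log(1/\delta)$ cannot be replaced in Theorem~\ref{thm:main} by a function of smaller order.
\item[(b)] If $n\ge1$ is an integer, $d\ge(n+2)^4$, and $\A$ is the divergence on $\R^{d\times d}$ or on $\R^{d\times d}_{\rm sym}$, then
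\[
 \frac{c_d}{(\log(1/\delta))^{1+4/n}}\le\omega_\A(\delta)\le\frac{C_d}{\log(1/\delta)} .
\]
\end{enumerate}
\end{theorem}

The lower bounds are detected by a Lipschitz test function, so they also hold for the $1$-Wasserstein distance. In~(a) the number of rows grows as $\delta\to0$, whereas in~(b) the operator is fixed. We do not determine the exact order of $\omega_\A$ for an individual operator, and we have not optimized the dimensional thresholds.

The proof of Theorem~\ref{thm:main} has three ingredients. First, if $u$ is concentrated inside a convex cell and its mean value there is $\eps$-far from the wave cone, then the cell can be subdivided so that the mean values move, while only a controlled amount of concentration is used up. This is done in affine coordinates adapted to the mean value, in which no constant depends on $\eps$. Second, a potential function on matrices shows that only about $1/\eps$ such moves are possible, where the usual quadratic potential would give $1/\eps^2$. Third, on cells that have used up too much concentration we double $\eps$ and continue, instead of discarding them. The local mean values form a martingale, and in this respect the argument is related to the heat flow method of~\cite{GR26} and to the martingale model of~\cite{ASW21}.

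For the lower bounds we build first-order systems in which one quantity controls another on plane waves, but very poorly in ${\rm L}^1$. A Riesz product turns such a system into a concentrated divergence-free field. Its distance from $\mathcal C_\A$ is bounded from below using a \emph{barrier function} in the sense of~\cite{GR26}, that is, a convex, positively $1$-homogeneous function that is non-negative on the wave cone.

Section~\ref{sec:convex} contains two convexity lemmas and Section~\ref{sec:subdiv} the subdivision procedure. The Riesz product is constructed in Section~\ref{sec:slow}, and the theorems are proved in Section~\ref{sec:proofs}. The Appendix provides the two explicit systems needed for Theorem~\ref{thm:sharp}.

\section{Convexity and a matrix potential}\label{sec:convex}

In this section and the next, $C$ and $c$ denote positive constants that depend only on $d$. Matrices carry the Frobenius norm, and $\sigma(B):=\min_{|\xi|=1}|B\xi|$. The function $\sigma$ is $1$-Lipschitz.

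We first need a Lipschitz vector field that is uniformly small and has large divergence on a given small set. Related fields appear in~\cite{FK14,DMM26}. The construction below combines the Brenier map, which is the test function of~\cite{S18}, with a regularization of Lasry--Lions type~\cite{LL86}; we claim no novelty for it.

\begin{lemma}\label{lem:w}
For every non-empty bounded open set $F\subseteq\R^d$ there is $w\in{\rm C}^{1,1}(\R^d)$ with
\[
 0\le D^2w\le I,\qquad|\nabla w|\le C|F|^{1/d},\qquad\Delta w\ge1\ \text{ a.e.\ in }F.
\]
\end{lemma}

\begin{proof}
Let $B_R$ be the centered ball of volume $2^d|F|$. By Brenier's theorem~\cite{Br91} there is a convex $R$-Lipschitz function $\varphi$ on $\R^d$ whose gradient maps the uniform probability measure of $F$ to that of $B_R$. Its Alexandrov Hessian satisfies $\det D^2\varphi=2^d$ a.e.\ in $F$, see~\cite[Theorem~4.4]{M97}. Let $\bar g$ be the convex envelope of $g:=|x|^2/2-\varphi$ and set $w:=|x|^2/2-\bar g$.

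Since $g$ is continuous and superlinear, every $x$ is a finite convex combination $\sum t_ix_i$, $t_i>0$, with $\bar g(x)=\sum t_ig(x_i)$, and $\bar g$ is affine on the convex hull of the $x_i$. From $\bar g(x\pm h)\le\sum t_ig(x_i\pm h)$ we get
\[
 \bar g(x+h)+\bar g(x-h)\le2\bar g(x)+|h|^2,\qquad w(x+h)\ge w(x)-R|h| .
\]
Hence $0\le D^2w\le I$ and $|\nabla w|\le R$. Let $x\in F$ be a point where $\varphi$ and $\bar g$ are twice differentiable and $\det D^2\varphi(x)=2^d$. Then $\bar g(x)<g(x)$, because equality would force $D^2\varphi(x)\le I$. So $\bar g$ is affine on an open segment through $x$, and $D^2w(x)$ has the eigenvalue $1$.
\end{proof}

For positive definite $d\times d$ matrices $X,X'$ let $\dd(X,X'):=\sum_i|\log z_i|$, where the $z_i$ are the eigenvalues of $X^{-1/2}X'X^{-1/2}$. For $\eps\in(0,1]$ and $B,M\in\R^{m\times d}$ define
\[
 X_\eps(B):=(B^TB+\eps^2I)^{1/2},\qquad
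 T_B(M):=X_\eps(B)^{-3/2}B^TM\,X_\eps(B)^{-1/2}.
\]
The linear map $T_B$ will describe a field in the coordinates adapted to $B$. The next lemma bounds the average displacement in these coordinates, together with the change of the coordinates, by the increase of a single function.

\begin{lemma}\label{lem:potential}
For every $\gamma>0$ there are $a,b>0$, depending only on $d$ and $\gamma$, such that
\[
 \Psi_\eps(B):=\frac a\eps\tr X_\eps(B)-b\log\det X_\eps(B)
\]
has the following property. If $\av{\cdot}$ is a weighted average over finitely many matrices $B'$ and $\av{B'}=B$, then
\[
 \av{|T_B(B'-B)|+\dd(X_\eps(B),X_\eps(B'))}\le\gamma+\av{\Psi_\eps(B')}-\Psi_\eps(B).
\]
\end{lemma}

\begin{proof}
Write $X=X_\eps(B)$, $X'=X_\eps(B')$, $Z=X^{-1/2}X'X^{-1/2}$ and $T=T_B(B'-B)$. We use the polar decompositions
\[
 \begin{pmatrix}B\\ \eps I\end{pmatrix}=OX,\qquad
 \begin{pmatrix}B'\\ \eps I\end{pmatrix}=O'X',\qquad O^TO=O'^TO'=I.
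\]
Set $n:=|(O'-O)X'^{1/2}|^2=2\tr X'-2\tr(O^TO'X')$. Since $\av{O'X'}=OX$,
\begin{equation}\label{eq:n}
 \av n=2\big(\av{\tr X'}-\tr X\big).
\end{equation}
Moreover, $T=X^{-1/2}O^T(O'X'-OX)X^{-1/2}=Z-I+R$, where
\[
 R:=\big(X^{-1/2}O^T(O'-O)X'^{1/2}\big)\big(X'^{1/2}X^{-1/2}\big).
\]
As $X\ge\eps I$, the two factors have norms at most $(n/\eps)^{1/2}$ and $(\tr Z)^{1/2}$. Let $h(z):=z-1-\log z\ge0$ and $H:=\sum_ih(z_i)$, with $z_i$ the eigenvalues of $Z$. From $z\le2h(z)+2$ we obtain, for any $\eta>0$,
\[
 \max\{|R|,|\tr R|\}\le\Big(\frac{n\tr Z}\eps\Big)^{1/2}\le 2\eta H+2\eta d+\frac n{4\eta\eps}=:\varrho .
\]
Since $H=\tr T-\tr R-\log\det Z$ and $\av T=0$, it follows that
\begin{equation}\label{eq:H}
 0\le\av\varrho-\av{\log\det Z}-\av H.
\end{equation}
Choose $K\ge1$ such that $|z-1|+|\log z|\le\gamma/(2d)+Kh(z)$ for all $z>0$. Then $|T|+\dd(X,X')\le\gamma/2+KH+\varrho$. Averaging and adding $2K$ times~\eqref{eq:H} gives
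\[
 \av{|T|+\dd(X,X')}\le\frac\gamma2-K\av H+(2K+1)\av\varrho-2K\av{\log\det Z}.
\]
Fix $\eta$ with $2\eta(2K+1)\le\min\{K,\gamma/(2d)\}$. By~\eqref{eq:n} and $\det Z=\det X'/\det X$, the claim holds with $a=(2K+1)/(2\eta)$ and $b=2K$.
\end{proof}

\section{Subdivision of concentrated measures}\label{sec:subdiv}

Let $\rho$ be a finite positive measure on $\R^d$ and let $E\subseteq\R^d$ be open. A \emph{cell} is a bounded open convex polytope $P$ with $\rho(P)>0$. A \emph{subdivision} of $P$ is a finite family of disjoint cells $P'\subseteq P$ covering $\rho$-almost all of $P$. We write $\av\cdot$ for the average over a subdivision with the weights $\rho(P')/\rho(P)$. For a positive definite matrix $X$ set
\[
 N(P,X):=\frac1{\rho(P)}\int_P\bigg(\frac{|X^{-1/2}(E\cap P)|^{1/d}}{\dist(X^{-1/2}x,X^{-1/2}\partial P)}\bigg)^{1/2}\de\rho(x).
\]
This number is small if, in the coordinates $X^{-1/2}x$, the set $E\cap P$ is small compared with the distance of the mass from $\partial P$. Comparing lengths and volumes in two such coordinate systems gives
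\begin{equation}\label{eq:compare}
 N(P,X')\le{\rm e}^{\dd(X,X')}N(P,X).
\end{equation}

We begin with the case $X=I$. The lemma says that a concentrated and almost divergence-free measure cannot have mean values close to a fixed positive matrix on all cells of moderate cost.

\begin{lemma}\label{lem:split}
There are $c_0\in(0,1/8]$ and $c_1>0$, depending only on $d$, with the following property. Let $P$ be a cell, let $\nu\ll\rho$ be a finite $\R^{d\times d}$-valued measure, and let $G$ be a symmetric matrix with $\frac12I\le G\le I$. Assume that $\rho(P\setminus E)\le c_0\rho(P)$, that $N(P,I)\le c_0$, and that
\begin{equation}\label{eq:almostfree}
 \Big|\int D\psi:\de\nu\Big|\le c_0\,\rho(P)\|D\psi\|_\infty\qquad\text{for all }\psi\in{\rm C}^\infty_c(P;\R^d).
\end{equation}
Then $P$ has a subdivision such that
\[
 \av{\Big|\frac{\nu(P')}{\rho(P')}-G\Big|}\ge c_1\av{1+\frac{N(P',I)}{N(P,I)}}.
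\]
\end{lemma}

\begin{proof}
We may assume $\rho(P)=1$. Put $N:=N(P,I)$ and $v:=|E\cap P|^{1/d}$. Both are positive because $E\cap P$ is open and non-empty. For $t:=v/(64N^2)$, Chebyshev's inequality gives
\begin{equation}\label{eq:layer}
 \rho(\{x\in P:\dist(x,\partial P)\le t\})\le1/8 .
\end{equation}
A small constant $\eta=\eta(d)\in(0,1)$ will be fixed in Step~2, and $c_0$ is chosen after it. Until $\eta$ is fixed, $C$ does not depend on $\eta$.

\medskip\noindent\emph{Step 1: A stopping scale.}
Let $\theta:=(v/(\eta t))^d=(64N^2/\eta)^d$, and call an open ball $B_s(y)$ \emph{heavy} if $|E\cap P\cap B_s(y)|\ge\theta s^d$. Heavy balls have radius at most $\eta t$. If $c_0$ is small, then $\theta\le|B_1|$, so every ball contained in $E\cap P$ is heavy. By Vitali's covering lemma, the union $F$ of all heavy balls satisfies $|F|\le Cv^d/\theta=C(\eta t)^d$.

The function
\[
 r_0(x):=\sup\{s-|x-y|:B_s(y)\text{ is heavy}\}
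\]
is $1$-Lipschitz, at most $\eta t$, and positive on $E\cap P$. Choose $r_*\in(0,\eta t]$ so small that $\rho(P\cap\{r_0\le r_*\})\le1/4$, and set $r:=\max\{r_0,r_*\}$. No ball $B_{2r(x)}(x)$ is heavy, and therefore
\begin{equation}\label{eq:r}
 |E\cap P\cap B_{2r(x)}(x)|\le\theta(2r(x))^d\ \text{ for all }x,\qquad
 B_{r(x)}(x)\subseteq F\ \text{ if }r_0(x)>r_* .
\end{equation}

\medskip\noindent\emph{Step 2: A test function.}
There is a smooth $\tilde r$ with $cr\le\tilde r\le r$, $|\nabla\tilde r|\le C$ and $|D^2\tilde r|\le C/r$. For instance, take a multiple of the regularized distance~\cite[Chapter~VI, Theorem~2]{St70} from $(x,0)\in\R^{d+1}$ to the epigraph of $r$. Let $w$ be given by Lemma~\ref{lem:w} for $F$, let $k_s$ be a standard mollifier supported in $B_s$, and put $\Phi(x,s):=(\nabla w*k_s)(x)$. As $\nabla w$ is $1$-Lipschitz,
\[
 |\Phi|\le C\eta t,\qquad|D_{x,s}\Phi|\le C,\qquad|D^2_{x,s}\Phi|\le C/s .
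\]
Choose $\chi\in{\rm C}_c^\infty(P;[0,1])$ equal to $1$ at the points of $P$ with $\dist(x,\partial P)>t$, and with $|\nabla\chi|\le C/t$, $|D^2\chi|\le C/t^2$. The field $\psi(x):=\chi(x)\Phi(x,\eta\tilde r(x))$ satisfies
\[
 \big|D\psi(x)-\chi(x)(D^2w*k_{\eta\tilde r(x)})(x)\big|\le C\eta,\qquad
 |D\psi|\le C,\qquad|D^2\psi|\le\frac C{\eta r}.
\]
Thus $G:D\psi\ge-C\eta$ everywhere. By~\eqref{eq:r} we have $G:D\psi\ge\frac12-C\eta$ on $\{\chi=1,\ r_0>r_*\}$, and by~\eqref{eq:layer} this set has $\rho$-measure at least $5/8$. We fix $\eta$ so that $\int G:D\psi\de\rho\ge1/4$. For small $c_0$, assumption~\eqref{eq:almostfree} then yields
\begin{equation}\label{eq:detect}
 \Big|\int_PD\psi:\de(\nu-G\rho)\Big|\ge\frac18 .
\end{equation}

\medskip\noindent\emph{Step 3: Random subdivisions.}
Consider the dyadic cubes of sides $2^{-i}t$, $i\ge0$, all translated by one random vector that is uniformly distributed in $[0,t)^d$. Almost surely their faces are $\rho$-null. Let $\mathcal Q_0$ consist of the maximal cubes $R$ with $\diam R\le\frac12\inf_Rr$. No cube of side $t$ has this property. By maximality and the Lipschitz bound for $r$,
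\begin{equation}\label{eq:whitney}
 r(x)/6\le\diam R\le r(x)/2\qquad\text{for }x\in R\in\mathcal Q_0 .
\end{equation}
Let $\mathcal Q_j$ consist of the $j$-th generation descendants of the cubes in $\mathcal Q_0$. Since $r\ge r_*$, the sets $P\cap\operatorname{int}R$, $R\in\mathcal Q_j$, that have positive $\rho$-measure form a subdivision of $P$. Denote its average by $\av\cdot_j$ and put $V_j:=\av{|\nu(P')/\rho(P')-G|}_j$.

Let $H_j$ be equal, on each cube of $\mathcal Q_j$, to the value of $D\psi$ at its center, and let $H_{-1}:=0$. Then $|H_j-H_{j-1}|\le C2^{-j}$ and $H_j\to D\psi$ uniformly. Inserting $D\psi=\sum_j(H_j-H_{j-1})$ in~\eqref{eq:detect} gives $1\le C\sum_j2^{-j}V_j$. Taking expectations, we find a non-random $j\ge0$ with
\begin{equation}\label{eq:gain}
 \mathbb EV_j\ge c\,2^{j/2}.
\end{equation}

It remains to estimate the cost of this subdivision. If $x\in P'=P\cap\operatorname{int}R$ with $R\in\mathcal Q_j$, then $\dist(x,\partial P')$ is the minimum of $\dist(x,\partial P)$ and $\dist(x,\partial R)$. Hence, by~\eqref{eq:r},
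\[
 \bigg(\frac{|E\cap P'|^{1/d}}{\dist(x,\partial P')}\bigg)^{1/2}
 \le\bigg(\frac v{\dist(x,\partial P)}\bigg)^{1/2}+CN\bigg(\frac{r(x)}{\dist(x,\partial R)}\bigg)^{1/2}.
\]
For fixed $x$, by~\eqref{eq:whitney}, the side of $R$ takes one of at most two non-random values, both comparable to $2^{-j}r(x)$. For each fixed side length, $x$ is uniformly distributed in its dyadic cube. Since the distance to the boundary of a cube is integrable to the power $-1/2$, the expectation of the last term is at most $CN2^{j/2}$. Integrating in $x$ gives $\mathbb E\av{N(P',I)}_j\le C2^{j/2}N$. Together with~\eqref{eq:gain}, this shows that $V_j-c_1\av{1+N(P',I)/N}_j$ has positive expectation if $c_1$ is small. A suitable translation gives the required subdivision.
\end{proof}

We now return to the operator. Let $u$ and $\A u$ be finite measures and take $\rho:=|u|$. Identifying $W$ with $\R^m$, let $M$ be the $\R^{m\times d}$-valued measure with columns $A_1u,\dots,A_du$. For a cell $P$ put $B_P:=M(P)/\rho(P)$. Then
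\[
 \Div M=\A u,\qquad|B_P|\le1,\qquad e_\A(u(P))=\rho(P)\sigma(B_P),
\]
and $\av{B_{P'}}=B_P$ for every subdivision. Fix $\ell>0$ and $\eps_0\in(0,1/2]$. For the rest of the section all cells have diameter at most $\ell$, and $\eps\in[\eps_0,1/2]$. We abbreviate $N_\eps(P):=N(P,X_\eps(B_P))$ and collect the error terms in the measure
\[
 \beta:=\rho|_{\R^d\setminus E}+\frac\ell{\eps_0}|\A u| .
\]
Let $\Psi_\eps$ be the potential of Lemma~\ref{lem:potential} for $\gamma=c_1/2$. If $|B|,|B'|\le1$, then $X_\eps(B)$ and $X_\eps(B')$ lie between $\eps I$ and $2I$, so
\begin{equation}\label{eq:osc}
 |\Psi_\eps(B')-\Psi_\eps(B)|\le C/\eps,\qquad\dd(X_\eps(B),X_\eps(B'))\le d\log(2/\eps).
\end{equation}

\begin{lemma}\label{lem:step}
Let $P$ be a cell with $\sigma(B_P)\ge\eps$, $\beta(P)\le c_0\rho(P)$ and $N_\eps(P)\le c_0$. Then there are a subdivision of $P$ and numbers $\lambda(P')\ge0$ and $\tau(P')\in[0,d\log(2/\eps)]$ such that
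\[
 N_\eps(P')\le\lambda(P'){\rm e}^{\tau(P')}N_\eps(P),\qquad
 c\av{1+\lambda(P')+\tau(P')}\le\av{\Psi_\eps(B_{P'})}-\Psi_\eps(B_P).
\]
\end{lemma}

\begin{proof}
Write $B=B_P$ and $X=X_\eps(B)$. Since $\sigma(B)\ge\eps$, the matrix $G:=T_B(B)=I-\eps^2X^{-2}$ lies between $\frac12I$ and $I$. We apply Lemma~\ref{lem:split} to the images of $P$, $E$ and $\rho$ under $x\mapsto X^{-1/2}x$, with $\nu$ the push-forward of $T_B(M)$.

Only~\eqref{eq:almostfree} needs checking. For $\psi\in{\rm C}_c^\infty(X^{-1/2}P;\R^d)$ let $\varphi(x):=BX^{-3/2}\psi(X^{-1/2}x)$. The operator norm of $BX^{-3/2}$ is at most $\eps^{-1/2}$, and $\diam X^{-1/2}P\le\eps^{-1/2}\ell$. Hence $|\varphi|\le(\ell/\eps)\|D\psi\|_\infty$, and
\[
 \Big|\int D\psi:\de\nu\Big|=\Big|\int D\varphi:\de M\Big|
 \le\frac\ell\eps|\A u|(P)\|D\psi\|_\infty\le c_0\rho(P)\|D\psi\|_\infty .
\]
We obtain a subdivision of $P$ with $\av{|T_B(B_{P'}-B)|}\ge c_1\av{1+\lambda(P')}$, where $\lambda(P'):=N(P',X)/N(P,X)$. Set $\tau(P'):=\dd(X,X_\eps(B_{P'}))$ and use~\eqref{eq:compare},~\eqref{eq:osc} and Lemma~\ref{lem:potential}.
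\end{proof}

Iterating this lemma at a fixed value of $\eps$ deals with three quarters of the mass, and leaves the rest ready for the value $2\eps$.

\begin{proposition}\label{prop:stage}
There is $K=K(d)$ such that every cell $P_0$ with $N_\eps(P_0)\le{\rm e}^{-2K/\eps}$ has a subdivision into two disjoint families $\mathcal F$ and $\mathcal R$ with
\[
 \sum_{P\in\mathcal F}e_\A(u(P))\le C\eps\rho(P_0)+C\sum_{P\in\mathcal F}\beta(P),\qquad
 \sum_{P\in\mathcal R}\rho(P)\le\frac{\rho(P_0)}4,
\]
and $N_{2\eps}(P)\le{\rm e}^{-2K/(2\eps)}$ for all $P\in\mathcal R$.
\end{proposition}

\begin{proof}
We build a finite tree of cells with root $P_0$. A cell $P$ is put into $\mathcal F$ if one of the following holds:
\begin{enumerate}
\item[(i)] $\sigma(B_P)<\eps$ or $\beta(P)>c_0\rho(P)$;
\item[(ii)] $P\ne P_0$ and $\lambda(P)>\eps^{-2}$;
\item[(iii)] $P$ belongs to generation $\lceil\eps^{-2}\rceil$.
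\end{enumerate}
Otherwise, $P$ is put into $\mathcal R$ if $N_\eps(P)>{\rm e}^{-3K/(2\eps)}$. Every other cell is subdivided by Lemma~\ref{lem:step}, which applies if $K$ is large. Multiply the second inequality of that lemma by $\rho(P)$ and sum over the subdivided cells. The right-hand sides telescope, so~\eqref{eq:osc} gives
\begin{equation}\label{eq:tree}
 \sum_{P\ne P_0}\rho(P)\big(1+\lambda(P)+\tau(P)\big)\le\frac C\eps\rho(P_0),
\end{equation}
where the sum runs over the whole tree and $C$ is independent of $K$.

By~\eqref{eq:tree}, the cells of type~(ii) have total mass at most $C\eps\rho(P_0)$. The same holds for type~(iii), since the masses of successive generations do not increase. Cells of type~(i) satisfy $e_\A(u(P))\le\eps\rho(P)+\beta(P)/c_0$. As $e_\A(u(P))\le\rho(P)$ always, this proves the estimate for $\mathcal F$.

Along the branch from $P_0$ to a cell of $\mathcal R$, the number $\log N_\eps$ increases by at least $K/(2\eps)$, and at each step it increases by at most $\lambda+\tau$. So~\eqref{eq:tree} bounds the mass of $\mathcal R$ by $2C\rho(P_0)/K$, which is at most $\rho(P_0)/4$ for large $K$. Finally, a cell $P\in\mathcal R$ is not of type~(ii) and its parent was subdivided. Using also $X_\eps\le X_{2\eps}\le2X_\eps$ and~\eqref{eq:compare}, we find
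\[
 N_{2\eps}(P)\le2^d\eps^{-2}(2/\eps)^d\,{\rm e}^{-3K/(2\eps)}\le{\rm e}^{-K/\eps}
\]
if $K$ is large enough in terms of $d$.
\end{proof}

\section{Slowly converging concentrations}\label{sec:slow}

We next describe the building block for the lower bounds. Let $k\ge2$ and write points of $\R^k$ as $x=(x_0,x')$. Let $H$ be a complex Hilbert space. The gradient of a map $\R^k\to H$ takes values $G=(G_0,\dots,G_{k-1})\in H^k$, and we write $h\otimes\xi:=(\xi_0h,\dots,\xi_{k-1}h)$.

\begin{definition}\label{def:train}
Let $\kappa,L,\Gamma\ge1$. A \emph{$(\kappa,L,\Gamma)$-wave train} in $\R^k$ consists of a complex Hilbert space $H$, a complex linear form $F$ and a seminorm $g$ on $H^k$, and a map $\Phi(x)={\rm e}^{ix_0}\Phi_0(x')$, where $\Phi_0:\R^{k-1}\to H$ is a Schwartz function, such that:
\begin{enumerate}
\item[(T1)] $|F(G)|\le\kappa|G|$ and $g(G)\le\kappa|G|$ for all $G$, and there is $G^*$ with $|G^*|\le\kappa$, $F(G^*)=1$ and $g(G^*)=0$;
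\item[(T2)] $|F(h\otimes\xi)|\le g(h\otimes\xi)$ for all $h\in H$ and $\xi\in\R^k$;
\item[(T3)] with all norms taken in $x'$ (they do not depend on $x_0$),
\[
 0<\|F(D\Phi)\|_\infty\le\kappa,\quad
 \|g(D\Phi)\|_1\le\frac\kappa L\|F(D\Phi)\|_2^2,\quad
 \|D\Phi\|_1\le\kappa\Gamma\|F(D\Phi)\|_2^2 .
\]
\end{enumerate}
\end{definition}

Thus $g$ dominates $F$ on plane waves, and yet $F(D\Phi)$ can be produced at a very small ${\rm L}^1$-cost in $g$.

\begin{proposition}\label{prop:transfer}
Suppose that a $(\kappa,L,\Gamma)$-wave train in $\R^k$ exists and that $L\ge L_0$. Then
\[
 \omega_\A({\rm e}^{-cL})\ge\frac c{\Gamma L}
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $d=k+1$ and $\A$ is the divergence on $\R^{m\times d}$, for a suitable $m$;
\item[(b)] $d>k+k(k-1)\dim_\C H$ and $\A$ is the divergence on $\R^{d\times d}$ or $\R^{d\times d}_{\rm sym}$.
\end{enumerate}
The constants $c,L_0>0$ depend only on $\kappa$ and $d$.
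\end{proposition}

\begin{proof}
All constants in this proof depend only on $\kappa$ and $d$.

\medskip\noindent\emph{Step 1: A periodic block.}
Approximate $\Phi_0$ in the Schwartz topology by a compactly supported function with values in a finite-dimensional subspace that contains the components of $G^*$. Then (T3) persists with $2\kappa$ in place of $\kappa$, and we may assume $\dim H<\infty$. For a large integer $R$, extend $\Phi$ to be $2\pi R$-periodic in $x'$, and put $\varphi(x):=(8\pi\kappa R)^{-1}\Phi(2\pi Rx)$. This map is $\Z^k$-periodic. Let $f:=\operatorname{Re}F$ and $p:=f(D\varphi)$. With integrals over the unit cube, we have $|p|\le1/2$, $\int p=0$, and
\begin{equation}\label{eq:block}
 \vartheta:=\int p^2>0,\qquad\int g(D\varphi)\le\frac{C_1\vartheta}L,\qquad\int|D\varphi|\le C_1\Gamma\vartheta,
\end{equation}
where $C_1=16\kappa^2$.

\medskip\noindent\emph{Step 2: A barrier function.}
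For $G\in H^k$ define the real matrix $U(G)$, with $k$ columns and $k(k-1)\dim_\C H$ rows, by $U(G)\xi:=(\xi_aG_b-\xi_bG_a)_{a<b}$. Then $\Div U(D\varphi)=0$ and $|U(G)|^2=(k-1)|G|^2$. For $|\xi|=1$, Lagrange's identity gives $|U(G)\xi|=|G-h\otimes\xi|$ with $h=\sum_a\xi_aG_a$. Hence (T1) and (T2) imply
\begin{equation}\label{eq:U}
 |f(G)|-g(G)\le2\kappa\,\sigma(U(G)).
\end{equation}
In case~(b), append zero rows to $U(G)$ until it has $d-k$ rows; at least one is appended. In the two cases we define, respectively,
\[
 M(G):=\begin{pmatrix}U(G)&0\\0&f(G)\end{pmatrix},\qquad
 M(G):=\begin{pmatrix}0&U(G)^T\\U(G)&f(G)I_{d-k}\end{pmatrix}.
\]
The map $M$ is real linear and $|G|\le|M(G)|\le C|G|$. We regard functions of $x\in\R^k$ as functions of the first $k$ coordinates of $\R^d$, and we call the last coordinate $y$. In both cases
\begin{equation}\label{eq:M}
 \Div M(D\varphi)=0,\qquad\text{and the last column of $M(G)$ vanishes if $f(G)=0$.}
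\end{equation}
We claim that there is $c_2>0$ with
\begin{equation}\label{eq:sigmaM}
 \sigma(M(G))\ge c_2\big(f(G)-2g(G)\big).
\end{equation}
In case~(a) this follows from~\eqref{eq:U} and $\sigma(M)=\min\{\sigma(U),|f|\}$. In case~(b) we may assume $f>2g$, so that $\sigma(U)\ge f/(4\kappa)$. Let $(\xi,\eta)\in\R^k\times\R^{d-k}$ be a unit vector and $s:=|M(\xi,\eta)|/f$. The identity $(-\xi,\eta)\cdot M(\xi,\eta)=f|\eta|^2$ gives $|\eta|\le\sqrt s$. From $|U\xi+f\eta|\le fs$ we then get $|\xi|\le4\kappa(s+\sqrt s)$. So $s$ is bounded below, which proves~\eqref{eq:sigmaM}.

For $G\in H^k$ and $M^\perp$ orthogonal to the range of the map $M$, set
\[
 q(M(G)+M^\perp):=c_2\big(2g(G)-f(G)\big)+|M^\perp| .
\]
This function is convex, positively $1$-homogeneous and $C$-Lipschitz, and $q\ge-\sigma$ by~\eqref{eq:sigmaM}. In particular $q\ge0$ on $\Lambda_\A$. By Jensen's inequality $\int q\de\mu\ge0$ for all $\mu\in\mathcal C_\A$. Hence, whenever $\|u\|_{{\rm L}^1(Q)}=1$,
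\begin{equation}\label{eq:dual}
 \dist_{\rm TV}(\Theta_{u|_Q},\mathcal C_\A)\ge-\frac1C\int_Qq(u).
\end{equation}

\medskip\noindent\emph{Step 3: The Riesz product.}
Let $J:=\lfloor L/(8C_1\vartheta)\rfloor$ and $c_3:=1/(256C_1)$. Choose a smooth $1$-periodic function $\chi\ge0$ of mean $1$ whose support has measure at most ${\rm e}^{-2c_3L}$ in each period. The field $Z:=D\varphi-pG^*$ satisfies $f(Z)=0$, $g(Z)=g(D\varphi)$ and $|Z|\le C|D\varphi|$. For positive integers $\lambda_1,\dots,\lambda_{J+1}$ define $S_0:=1$ and
\[
 S_j:=\prod_{l=1}^j\big(1+p(\lambda_lx)\big),\qquad
 Y:=\sum_{j=1}^JS_{j-1}Z(\lambda_jx),\qquad
 v:=M\big(S_JG^*+\chi(\lambda_{J+1}y)Y\big).
\]
Since $S_JG^*+Y=G^*+\sum_jS_{j-1}(D\varphi)(\lambda_jx)$, we obtain from~\eqref{eq:M}
\[
 \Div v=\sum_{j=1}^JM\big((D\varphi)(\lambda_jx)\big)\nabla S_{j-1}+\big(\chi(\lambda_{J+1}y)-1\big)\Div M(Y).
\]
Let $\lambda_{J+1}\to\infty$, then $\lambda_J\to\infty$, and so on down to $\lambda_1$. The $j$-th of the $J+1$ terms above depends only on $\lambda_1,\dots,\lambda_j$ and tends to zero weakly in ${\rm L}^2$ as $\lambda_j\to\infty$. Hence $\Div v\to0$ in ${\rm H}^{-1}(\R^d/\Z^d)$ in this iterated limit. In the same limit, integrals of products of the oscillating factors converge to the products of their means. By~\eqref{eq:block} and the inequality $\sqrt{1+p}\le1+p/2-p^2/16$, valid for $|p|\le1/2$, we get
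\begin{align*}
 \limsup\int_Qq(v)&\le c_2\Big(2J\int g(D\varphi)-1\Big)\le-\frac34c_2,\\
 \limsup\int_Q|v|&\le C\Big(1+J\int|D\varphi|\Big)\le C\Gamma L,\\
 \lim\int_QS_J^{1/2}&\le(1-\vartheta/16)^J\le2{\rm e}^{-2c_3L}.
\end{align*}
Let $E:=Q\cap(\{S_J>1\}\cup\{\chi(\lambda_{J+1}y)\ne0\})$. On $Q\setminus E$ we have $|v|\le CS_J\le CS_J^{1/2}$, so
\[
 |E|+\int_{Q\setminus E}|v|\le{\rm e}^{-2c_3L}+C\int_QS_J^{1/2}.
\]

\medskip\noindent\emph{Step 4: Removing the divergence.}
For $z\in\Z^d\setminus\{0\}$ put $\xi=z/|z|$ and $b=\hat v(z)\xi$. Let $w$ have mean zero and Fourier coefficients $\hat w(z)=b\otimes\xi$ in case~(a), and $\hat w(z)=b\otimes\xi+\xi\otimes b-(b\cdot\xi)\xi\otimes\xi$ in case~(b). Then $u:=v-w$ is real, smooth, periodic and divergence-free, and it is symmetric in case~(b). Also $\|w\|_{{\rm L}^2}\le C\|\Div v\|_{{\rm H}^{-1}}$. For a suitable choice of the $\lambda_j$ we therefore have
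\[
 \int_Qq(u)\le-\frac{c_2}2,\qquad\int_Q|u|\le C\Gamma L,\qquad|E|+\int_{Q\setminus E}|u|\le C{\rm e}^{-2c_3L}.
\]
The first inequality also gives $\int_Q|u|\ge1/C$. So for $L\ge L_0$ the field $u/\|u\|_{{\rm L}^1(Q)}$ is admissible in Definition~\ref{def:omega} with $\delta={\rm e}^{-c_3L}$. The claim follows from~\eqref{eq:dual} and the monotonicity of $\omega_\A$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=|u|$ and $L:=\log(1/\delta)$. The left-hand side of~\eqref{eq:main} never exceeds $1$, so we may assume that $L$ is large. Choose $D>|E|^{1/d}$ with $D\|\A u\|\le2\delta$, and enlarge $E$ to an open set of measure at most $D^d$. Let $K$ be as in Proposition~\ref{prop:stage}. We use the notation of Section~\ref{sec:subdiv} with
\[
 \ell:=D\delta^{-1/2},\qquad\eps_0:=2^{-k_0}\in[16K/L,32K/L],\quad k_0\in\mathbb N .
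\]
Then $\|\beta\|\le\rho(\R^d\setminus E)+2\delta^{1/2}/\eps_0\le C\varkappa$.

Averaging over translations, we find a grid of cubes $P$ of diameter $\ell$ with $\rho$-null faces and
\[
 \sum_P\rho(P)N(P,I)\le C(D/\ell)^{1/2}=C\delta^{1/4}.
\]
Here and below, cubes of zero mass are omitted. By~\eqref{eq:compare} and Chebyshev's inequality, the cubes with $N_{\eps_0}(P)>{\rm e}^{-2K/\eps_0}$ have total mass at most
\[
 C(2/\eps_0)^d{\rm e}^{2K/\eps_0}\delta^{1/4}\le CL^d\delta^{1/8}\le C\eps_0 .
\]
We put them into $\mathcal P$.

To each of the other cubes we apply Proposition~\ref{prop:stage} with $\eps=\eps_0$. The cells of $\mathcal F$ go into $\mathcal P$. To the cells of $\mathcal R$ we apply the proposition with $\eps=2\eps_0$, and so on. The cells entering the stage $\eps=2^k\eps_0$ have total mass at most $4^{-k}$. After the stage $\eps=1/2$ the cells that are left have mass at most $4^{-k_0}\le\eps_0$, and we put them into $\mathcal P$ as well. Each grid cube has been cut into finitely many cells, and the cells of $\mathcal P$ are disjoint. Therefore
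\[
 \sum_{P\in\mathcal P}e_\A(u(P))\le C\eps_0+C\sum_{k=0}^{k_0-1}2^k\eps_04^{-k}+C\|\beta\|\le C\varkappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $P\in\mathcal P$ let $\nu_P:=\Theta_{u|_P}/|u|(P)$. Then $\Theta_u=\sum_P|u|(P)\nu_P$ and $[\nu_P]=u(P)/|u|(P)$. Put $t_P:=\dist([\nu_P],\Lambda_\A)$ and choose $z_P\in\mathbb S_V$ with $[\nu_P]+t_Pz_P\in\Lambda_\A$. The probability measure $(\nu_P+t_P\delta_{z_P})/(1+t_P)$ has its barycenter in $\Lambda_\A$ and differs from $\nu_P$ by at most $2t_P$ in total variation. Hence
\[
 \dist_{\rm TV}(\Theta_u,\mathcal C_\A)\le2\sum_P|u|(P)\dist([\nu_P],\Lambda_\A).
\]
If $\A$ has constant rank, the non-zero singular values of $\mathbb A(\xi)$ are bounded below on the unit sphere, so $\dist(v,\Lambda_\A)\le C_\A e_\A(v)$. For the divergence on $\R^{m\times d}$ this holds with constant $1$, because $B-B\xi\otimes\xi\in\Lambda_\A$ for $|\xi|=1$. The first claim now follows from~\eqref{eq:main}. In general, $\dist(\cdot,\Lambda_\A)$ and $e_\A$ are continuous semialgebraic functions with the same zeros. The {\L}ojasiewicz inequality~\cite[Corollary~2.6.7]{BCR98} gives $\dist(v,\Lambda_\A)\le C_\A e_\A(v)^{\theta_\A}$ for $|v|\le1$, with some $\theta_\A\in(0,1]$, and we conclude by Jensen's inequality.

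Now let $u$ and $E$ be as in Definition~\ref{def:omega}. Fix $\chi\in{\rm C}_c^\infty(\R^d;[0,1])$ whose $\Z^d$-translates sum to $1$. Then $\|\chi u\|=1$, $\Theta_{\chi u}=\Theta_{u|_Q}$ and $\|\A(\chi u)\|\le C_d$. The set $(E+\Z^d)\cap\operatorname{supp}\chi$ has measure at most $C_d\delta$, and the mass of $\chi u$ outside it is at most $\delta$. For small $\delta$ the bound on $\omega_\A$ follows from the first part, with $C_d\delta^{1/d}$ in place of $\delta$. For the remaining $\delta$ it follows from $\omega_\A\le2$.
\end{proof}

\begin{remark}\label{rem:GR}
To recover Theorem~\ref{thm:GR}, let $E_j:=\{|u_j|>1\}$, so that $|E_j|\to0$ and $\int_{Q\setminus E_j}|u_j|\to0$. For $\chi\in{\rm C}_c^\infty(Q;[0,1])$ we have $\Theta_{u_j}=\Theta_{\chi u_j}+\Theta_{(1-\chi)u_j}$. By Theorem~\ref{thm:rate}, every limit point of the first summand lies in the closed convex cone generated by $\mathcal C_\A$. Every limit point of the second has first moment $\int(1-\chi)\de u$, and it lies in the same cone once we add a Dirac mass that cancels this moment. Since $|u|(\partial Q)=0$, the moment tends to zero as $\chi\uparrow1$ in $Q$.
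\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
All the operators involved have surjective symbols, hence constant rank, and the upper bounds follow from Theorem~\ref{thm:rate}. For the lower bounds we use Proposition~\ref{prop:transfer} with $L=c^{-1}\log(1/\delta)$.

For~(a), apply its first case to the wave train of Lemma~\ref{lem:RS} with $k=d-1\ge5$ and $\Gamma=1$. A bound of smaller order in Theorem~\ref{thm:main} would, by the preceding proof, give $\sup_m\omega_{m,d}(\delta)=o(1/\log(1/\delta))$, and so it is impossible.

For~(b), apply its second case to the wave train of Lemma~\ref{lem:schr}. There $k=n+2$, $\dim_\C H=k(k-1)$ and $\Gamma=L^{4/n}$, and indeed $d\ge k^4>k+k^2(k-1)^2$.
\end{proof}

\appendix
\section{Appendix: Two examples of wave trains}

Constants in this appendix depend only on $n$. In both examples a concentrated source is spread into a wide bounded function by a chain of operations, none of which can increase the amplitude of a plane wave. The first example writes the Rudin--Shapiro recursion~\cite{R59} as a first-order system.

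\begin{lemma}\label{lem:RS}
For $n\ge4$ there is $\kappa=\kappa(n)$ such that a $(\kappa,L,1)$-wave train in $\R^{n+1}$ exists for every $L\ge1$.
\end{lemma}

\begin{proof}
Choose an integer $r\ge2$ with $2^{nr/2}\ge L$. Let $I:=\{0,1\}^n$, and let $\mathsf U:=2^{-n/2}((-1)^{\alpha\cdot\alpha'})_{\alpha,\alpha'\in I}$ be the unitary Hadamard matrix. Let $H$ be the space of tuples $h=(h^0,\dots,h^{r-1})$ of functions in ${\rm H}^1((0,1);\C^I)$, with
\[
 |h|^2:=\sum_j2^{j/2}\big(\|\dot h^j\|_{{\rm L}^2}^2+4^j\|h^j\|_{{\rm L}^2}^2\big),
\]
where the dot is the derivative in the variable $\tau\in(0,1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:weights}
 \sum_j\big(\|h^j\|_\infty+\|\dot h^j\|_{{\rm L}^1}+2^j\|h^j\|_{{\rm L}^1}\big)\le C|h| .
\end{equation}
For $G=(G_0,\dots,G_n)\in H^{n+1}$ write $y:=G_0$ and define
\begin{gather*}
 z^j_\alpha:=\dot y^j_\alpha+i2^j\sum_{l=1}^n\alpha_l(G_l)^j_\alpha,\qquad F(G):=\big(\mathsf Uy^0(1)\big)_0,\\
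 g(G):=|y^{r-1}(0)|+\sum_{j=0}^{r-2}|y^j(0)-\mathsf Uy^{j+1}(1)|+\sum_{j=0}^{r-1}\|z^j\|_{{\rm L}^1(0,1)} .
\end{gather*}
By~\eqref{eq:weights} the norms of $F$ and $g$ are bounded independently of $r$. For (T1), take $\alpha=(1,0,\dots,0)$ and let the only non-zero entries of $G^*$ be $(G^*_0)^0_\alpha(\tau)=2^{n/2}\tau$ and $(G_1^*)^0_\alpha(\tau)=i2^{n/2}$.

For (T2) let $G=h\otimes\xi$. If $\xi_0=0$, then $F(G)=0$. Otherwise $G_l=(\xi_l/\xi_0)y$, so $z^j=\dot y^j+iD_jy^j$ with a real diagonal matrix $D_j$. Thus $|y^j(1)|\le|y^j(0)|+\|z^j\|_{{\rm L}^1}$. Since $\mathsf U$ is unitary, chaining these inequalities gives $|F(G)|\le g(G)$.

Fix a non-zero $\zeta\in{\rm C}_c^\infty((0,1)^n)$. Define $w^r,\dots,w^0:\R^n\to\C^I$ by
\[
 w^r_\alpha:=2^{nr/2}\zeta,\qquad w^j(x'):=\mathsf U\big(w^{j+1}_\alpha(x'-2^j\alpha)\big)_{\alpha\in I}.
\]
By downward induction, every component of $w^j$ has the form
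\begin{equation}\label{eq:RS}
 2^{nj/2}\sum_{p\in2^j\Z^n\cap[0,2^r)^n}\pm\,\zeta(x'-p),
\end{equation}
a sum of $2^{n(r-j)}$ terms with disjoint supports. Let $\Phi={\rm e}^{ix_0}\Phi_0$ with
\[
 \Phi_0(x')^j_\alpha(\tau):=w^{j+1}_\alpha(x'-2^j\tau\alpha).
\]
For $G=D\Phi$ all $z^j$ vanish and $y^j(0)=\mathsf Uy^{j+1}(1)$. Hence $g(D\Phi)=|w^r|$ and $F(D\Phi)=i{\rm e}^{ix_0}w^0_0$, and~\eqref{eq:RS} gives
\[
 \|F(D\Phi)\|_\infty=\|\zeta\|_\infty,\qquad\|F(D\Phi)\|_2^2=2^{nr}\|\zeta\|_2^2,\qquad\|g(D\Phi)\|_1\le C2^{nr/2}.
\]
Finally, if $\tilde\zeta$ is $\zeta$ or one of its derivatives of order at most two, then
\[
 \int_{\R^n}\Big(\int_0^1|\tilde\zeta(x'-2^j\tau\alpha)|^2\de\tau\Big)^{1/2}\de x'\le C2^{j/2}.
\]
This is clear for $\alpha=0$. For $\alpha\neq0$ the inner integral is at most $C2^{-j}$ and vanishes outside a set of measure $C2^j$. Summing over the terms of~\eqref{eq:RS}, we conclude that
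\[
 \|D\Phi\|_1\le C\sum_{j<r}2^{j/4}\,2^j\,2^{nj/2}\,2^{n(r-j)}\,2^{j/2}
 =C2^{nr}\sum_{j<r}2^{j(7/4-n/2)}\le C2^{nr},
\]
because $n\ge4$. This proves (T3).
\end{proof}

In the second example the space $H$ does not depend on $L$. The spreading is produced by a chain of damped Schr\"odinger equations.

\begin{lemma}\label{lem:schr}
For $n\ge1$ and $k=n+2$ there is $\kappa=\kappa(n)$ such that, for every $L\ge1$, there is a $(\kappa,L,L^{4/n})$-wave train in $\R^k$ with $\dim_\C H=k(k-1)$.
\end{lemma}

\begin{proof}
Write $x=(x_0,t,y)$ with $y\in\R^n$, and let $H:=(\C^k)^{n+1}$. An element of $H^k$ is a tuple $(G^1,\dots,G^{n+1})$ of complex $k\times k$ matrices, and we set $G^0:=0$. For such a matrix $B$ put $\alpha(B):=-B_{x_0x_0}$ and $\gamma(B):=B_{x_0t}+\sum_lB_{y_ly_l}$. Define
\begin{gather*}
 z_j(G):=\alpha(G^j)-i\gamma(G^j)-\alpha(G^{j-1}),\qquad F(G):=\alpha(G^{n+1}),\\
 g(G):=\sum_{j=1}^{n+1}\big(|z_j(G)|+C_*|G^j-(G^j)^T|\big).
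\end{gather*}
For (T1), let the only non-zero entries of $G^*$ be $(G^*)^{n+1}_{x_0x_0}=-1$ and $(G^*)^{n+1}_{y_1y_1}=-i$.

For (T2) let $|\xi|=1$ and suppose first that $G^j=c_j\,\xi\otimes\xi$ for all $j$. Since $\alpha(\xi\otimes\xi)$ and $\gamma(\xi\otimes\xi)$ are real,
\[
 |\alpha(G^j)|\le|\alpha(G^j)-i\gamma(G^j)|\le|z_j|+|\alpha(G^{j-1})| ,
\]
and so $|F|\le\sum_j|z_j|$. A general $G^j=h_j\otimes\xi$ differs from $(h_j\cdot\xi)\,\xi\otimes\xi$ by at most $|G^j-(G^j)^T|$. Hence (T2) holds if $C_*=C_*(n)$ is large.

Let $a:=L^{-2/n}\le1$. The Gaussian
\[
 \psi(t,y):=(a+it)^{-n/2}\exp\Big(-\frac{|y|^2}{4(a+it)}\Big)
\]
solves $i\partial_t\psi+\Delta_y\psi=0$. For $t>0$ and $0\le l\le4$ it satisfies
\begin{equation}\label{eq:gauss}
 |\psi|\le t^{-n/2},\qquad\int|\psi|^2\de y=\Big(\frac{2\pi}a\Big)^{n/2},\qquad
 \int|D_y^l\psi|\de y\le Ca^{-l/2}\Big(\frac{|a+it|}a\Big)^{n/2}.
\end{equation}
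The last bound is a direct computation for $l=0$. For $l>0$, write $\psi$ as the convolution of the heat kernel at time $a/2$ with the same Gaussian for the parameter $a/2$.

Let $w_0(t):=a^{-1}\zeta(t/a)$, where $\zeta\in{\rm C}_c^\infty(0,1)$ is non-negative with integral $1$. For $1\le j\le n+1$ set
\[
 w_j(t):=\int_{-\infty}^t\frac{(t-s)^{j-1}}{(j-1)!}{\rm e}^{-(t-s)}w_0(s)\de s,\qquad\text{so that}\quad w_j'+w_j=w_{j-1}.
\]
These functions vanish for $t\le0$. For $t>0$ we have $0\le w_j\le t^{j-1}{\rm e}^{1-t}$ and $|w_j^{(l)}|\le Ca^{-l}{\rm e}^{-t/2}$ for $l=0,1,2$. Also $w_{n+1}\ge c$ on $[2,3]$.

Put $\varphi_j:={\rm e}^{ix_0}w_j(t)\psi(t,y)$ and $\Phi:=(\nabla\varphi_1,\dots,\nabla\varphi_{n+1})$. Then ${\rm e}^{-ix_0}\Phi$ is a Schwartz function of $(t,y)$, and
\[
 \alpha(D^2\varphi_j)=\varphi_j,\qquad\gamma(D^2\varphi_j)=i{\rm e}^{ix_0}w_j'\psi .
\]
Hence $z_j(D\Phi)=0$ for $j\ge2$, while $g(D\Phi)=w_0|\psi|$ and $F(D\Phi)=\varphi_{n+1}$. From~\eqref{eq:gauss} and $\partial_t\psi=i\Delta_y\psi$ we obtain
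\[
 \|F(D\Phi)\|_\infty\le C,\quad\|F(D\Phi)\|_2^2\ge ca^{-n/2},\quad\|g(D\Phi)\|_1\le C,\quad\|D\Phi\|_1\le Ca^{-2-n/2}.
\]
Since $a^{-n/2}=L$ and $a^{-2}=L^{4/n}$, this is (T3).
\end{proof}

\end{document}
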